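\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\sub}{\subset}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vd}{{\bf d}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vg}{{\bf g}}
\newcommand{\vh}{{\bf h}}
\newcommand{\vp}{{\bf p}}

\title{Random graphs minimise distinct degrees\\ among Ramsey graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jenssen, Keevash, Long and Yepremyan proved that every $N$-vertex Ramsey graph has an induced subgraph with $\Omega(N^{2/3})$ distinct degrees, and asked for an asymptotic result. We show that if all linear-sized vertex sets of a Ramsey graph have density between $p$ and $1-p$, then some induced subgraph has at least
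$(1-o(1))(6p(1-p)N^2/\pi)^{1/3}$
distinct degrees. This is sharp for every fixed $p\in(0,1/2]$: the random graph attains it, and every graph that attains it is quasirandom. More generally, any Ramsey graph whose induced subgraphs have only $O(N^{2/3})$ distinct degrees splits into quasirandom parts. The main tool is a method for adjusting the degrees of order $N^{2/3}$ vertices simultaneously, so that almost all of them take exactly chosen values.
\end{abstract}

\section{Introduction}

An $N$-vertex graph is called \emph{$C$-Ramsey} if it has no clique or independent set of size $C\log_2 N$. Erd\H{o}s \cite{E} showed that such graphs exist by choosing one at random, and a long line of work asks how closely an arbitrary Ramsey graph must imitate a random one. Ramsey graphs are known to have density bounded away from $0$ and $1$ (Erd\H{o}s and Szemer\'edi \cite{ES}), to contain all small graphs as induced subgraphs (Pr\"omel and R\"odl \cite{PR}), to have exponentially many non-isomorphic induced subgraphs (Shelah \cite{Sh}), and to have induced subgraphs of many different sizes (Kwan and Sudakov \cite{KS,KS2}; Kwan, Sah, Sauermann and Sawhney \cite{KSSS}). Results of this kind usually match the random graph up to a constant. In this paper we study a parameter for which the random graph turns out to be asymptotically extremal.

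Let $f(G)$ be the largest number of distinct degrees in an induced subgraph of $G$. Erd\H{o}s, Faudree and S\'os (see \cite{EFS}) conjectured that Ramsey graphs have $f(G)=\Omega(N^{1/2})$. Bukh and Sudakov \cite{BS} proved this, and showed that $f(G_{N,1/2})=O(N^{2/3})$ with high probability (whp). The matching lower bound was obtained for $G_{N,1/2}$ by Conlon, Morris, Samotij and Saxton \cite{CMSS}, and for all Ramsey graphs by Jenssen, Keevash, Long and Yepremyan \cite{JKLY}. For graphs with larger homogeneous sets, Long and Ploscaru \cite{LP,LP2}, following Narayanan and Tomon \cite{NT}, determined the minimum of $f(G)$ up to a factor $N^{o(1)}$.

The first problem raised in \cite{JKLY} is to obtain an asymptotic result for Ramsey graphs. Any answer must depend on how sparse the graph may be. We work with sequences of graphs $G$ with $N=|V(G)|\to\infty$. For $p\in(0,1/2]$ we call $G$ \emph{$p$-balanced} if, for each fixed $\gamma>0$, every set of at least $\gamma N$ vertices has edge density in $[p-o(1),1-p+o(1)]$. By \cite{ES}, all $C$-Ramsey graphs are $p$-balanced for some $p=p(C)>0$. The random graph $G_{N,p}$ is whp $p$-balanced and $O_p(1)$-Ramsey. We write
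\[ \kappa(p)=\Big(\frac{6p(1-p)}{\pi}\Big)^{1/3}. \]

\begin{thm}\label{thm:main}
Fix $C>0$ and $p\in(0,1/2]$. Every $p$-balanced $C$-Ramsey graph $G$ on $N$ vertices satisfies
\[ f(G)\ge(\kappa(p)-o(1))N^{2/3}. \]
This is best possible, as whp $f(G_{N,p})\le(\kappa(p)+o(1))N^{2/3}$.
\end{thm}

We deduce the lower bound from a structure theorem for the Ramsey graphs in which $f(G)$ has the least possible order. We say $G$ is \emph{quasirandom of density $p$} if subtracting $p$ from every entry of its adjacency matrix gives a matrix of operator norm $o(N)$. See \cite{CGW} for equivalent definitions.

\begin{thm}\label{thm:structure}
Consider a sequence of $C$-Ramsey graphs $G$ with $f(G)=O(N^{2/3})$. Along some subsequence there are finitely or countably many disjoint sets $V_j\sub V(G)$ with $|V_j|/N\to\alpha_j>0$ and $\sum_j\alpha_j=1$, such that each $G[V_j]$ is quasirandom of some density $p_j\in(0,1)$ and
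\[ \liminf\frac{f(G)}{N^{2/3}}\ge\sum_j\kappa(p_j)\,\alpha_j^{2/3}. \]
In particular, if the lower bound in Theorem \ref{thm:main} is asymptotically attained, then $G$ or its complement is quasirandom of density $p$.
\end{thm}

As in \cite{BS,JKLY}, the Ramsey property is used mainly to find vertices with different neighbourhoods. Call vertices $x,y$ \emph{$\delta$-close} if $|N_G(x)\triangle N_G(y)|<\delta N$. A set $X$ is \emph{$\delta$-diverse} if no two distinct vertices of $X$ are $\delta$-close. It is \emph{nearly $\delta$-diverse} if $|X|\ge\delta N$ and each vertex of $X$ is $\delta$-close to at most $N^{0.3}$ vertices of $X$. The next result applies, for example, to Paley graphs.

\begin{thm}\label{thm:quasi}
Fix $\delta>0$ and $p\in(0,1)$. If $G$ is quasirandom of density $p$ and has a nearly $\delta$-diverse set, then $f(G)\ge(\kappa(p)-o(1))N^{2/3}$.
\end{thm}

The method of \cite{JKLY} is to separate the expected degrees in a random induced subgraph and then discard vertices whose actual degrees collide. This loses a constant factor, since $k$ degrees thrown at random into $k$ positions occupy only about $(1-1/e)k$ of them. A sharp bound requires us to repair the collisions. The difficulty is that adding or deleting just one vertex changes a constant fraction of all degrees. In Section 2 we show that it is nevertheless possible to move almost all of the relevant degrees independently, each along its own arithmetic progression. In Section 3 we spread out the expected degrees optimally and prove the three theorems. We close with some remarks in Section 4.

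Throughout we write $V=V(G)$ and $n=N^{2/3}$, and we assume that $N$ is large. We let $\va_x\in\{0,1\}^V$ be the indicator vector of $N_G(x)$, and put $d_W(x)=|N_G(x)\cap W|$. Real functions are applied to vectors coordinatewise.

\section{Controlling many degrees at once}

The first subsection shows that if $f(G)=O(n)$ then the adjacency matrix has large rank in a robust sense. The second uses this to find exchanges of vertices that alter one degree while preserving many others, and then shows how to make all such alterations simultaneously.

\subsection{Few degrees force large rank}

We need two known results. The first is \cite[Lemma 4]{JKLY}.

\begin{lem}\label{lem:JKLY}
For each $\delta>0$ there is $c>0$ with the following property. Let $U'\sub U\sub V$ and $\vp\in[0.1,0.9]^{V\sm U}$. Suppose that the numbers $d_U(x)+\sum_{v\in N_G(x)\sm U}p_v$ for $x\in U'$ pairwise differ by at least $1$, and that $|(N_G(x)\triangle N_G(y))\sm U|\ge\delta N$ for all distinct $x,y\in U'$. Then $f(G)\ge c|U'|$.
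\end{lem}

The second follows from work of Kwan and Sudakov \cite{KS,KS2}. It is derived in \cite[Section 2.3]{JKLY}, with exponent $1/4$ in place of $0.3$.

\begin{lem}\label{lem:KS}
For each $C$ there is $\delta>0$ such that every large $C$-Ramsey graph has a nearly $\delta$-diverse set.
\end{lem}

Following \cite{JKLY}, we will build vertex weights from random combinations of neighbourhood vectors. We use the following anti-concentration estimate three times.

\begin{lem}\label{lem:anti}
Fix $\delta,A>0$ and a function $\psi:\mb{R}\to\mb{R}$ with continuous positive derivative. Let $\va,\va',\vg$ be real vectors, where $\va,\va'$ have entries in $[-1,1]$. Suppose that at least $\delta N$ coordinates $v$ have both $|a_v-a'_v|=1$ and $|g_v|\le A$. Let $0<\lambda\le1$, and let $t,t'$ be independent and uniform in $[-1,1]$. Then
\[ Z=(\va-\va')\cdot\psi(\vg+\lambda t\va+\lambda t'\va') \]
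lies in any given interval of length $L$ with probability $O_{\delta,A,\psi}(L/\lambda N)$.
\end{lem}

\begin{proof}
Write $t=u+\tau$ and $t'=u-\tau$. Then
\[ \frac{\partial Z}{\partial\tau}=\lambda\sum_v(a_v-a'_v)^2\,\psi'(g_v+\lambda ta_v+\lambda t'a'_v)\ge\lambda\delta N\min_{|y|\le A+2}\psi'(y). \]
So for each $u$ the relevant values of $\tau$ have measure $O(L/\lambda N)$. The pair $(u,\tau)$ has bounded density and support, and the lemma follows.
\end{proof}

Our next lemma says that if $f(G)=O(n)$ then, for every weighting of the vertices, the weighted degrees cluster in a few short intervals.

\begin{lem}\label{lem:cluster}
For all $\delta,K>0$ there is an integer $J$ with the following property. Suppose that $f(G)<Kn$, and that each vertex of $X\sub V$ is $\delta$-close to at most $m$ vertices of $X$, counting itself. Then for any $\vh\in[-1,1]^V$ there are $J$ intervals of length $Jn$ that contain $\va_x\cdot\vh$ for all but at most $Jmn$ vertices $x\in X$.
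\end{lem}

\begin{proof}
Take $M$ large in terms of $\delta,K$, and then $J$ large in terms of $\delta,M$. Put $k=\lceil Mn\rceil$ and suppose that the conclusion fails for $\vh$. Divide $\mb{R}$ into intervals of length $Jn$. We greedily choose a $\delta$-diverse set $U\sub X$ of size $k$ with at most $\lceil k/J\rceil$ of the values $\va_x\cdot\vh$ in each interval. This is possible because at each step fewer than $J$ intervals are full, and fewer than $km\le Jmn$ vertices are $\delta$-close to those already chosen.

Now restrict all vectors to $V\sm U$. Any two vectors $\va_x,\va_y$ with distinct $x,y\in U$ still differ in $\delta N/2$ coordinates. Also, all but $O(k^2/J)$ pairs are \emph{separated}, meaning that $|(\va_x-\va_y)\cdot\vh|\ge Jn/2$. Choose $s$ and $(t_x)_{x\in U}$ independently and uniformly in $[-1,1]$, and set
\[ \vg=k^{-1/2}\sum_{x\in U}t_x\va_x,\qquad \vp=\tfrac12{\bf 1}+\tfrac15(s\vh+\tanh\vg). \]
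As $\mb{E}\|\vg\|^2\le N/3$, the event $\mc{E}$ that $\|\vg\|^2\le N$ has probability at least $2/3$.

Fix a pair $x,y\in U$, and let $D$ be the difference between the two numbers associated with them in Lemma \ref{lem:JKLY}. Let $D_0$ and $\vg_0$ be obtained from $D$ and $\vg$ by setting $t_x=t_y=0$. Then $|D-D_0|\le Nk^{-1/2}\le n$. If $\mc{E}$ holds then at most $\delta N/4$ entries of $\vg_0$ exceed $1+2\delta^{-1/2}$ in absolute value. Exposing $t_x,t_y$ last, Lemma \ref{lem:anti} gives
\[ \mb{P}(\mc{E}\text{ and }|D|\le1)\le\mb{P}(|D_0|\le2n)\cdot O_\delta(k^{1/2}/N). \]
For a separated pair, the randomness of $s$ gives $\mb{P}(|D_0|\le2n)=O(1/J)$. So the expected number of pairs with $|D|\le1$, counted only when $\mc{E}$ holds, is
\[ O_\delta(k^{5/2}/JN)=O_\delta(M^{3/2}k/J)\le k/4. \]
Hence some outcome has at most $k/2$ such pairs. Deleting a vertex from each and applying Lemma \ref{lem:JKLY}, we get $f(G)=\Omega_\delta(Mn)$. This is a contradiction for large $M$.
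\end{proof}

If many neighbourhood vectors lie in a subspace of dimension $O(n)$, then a Gaussian vector in that subspace gives a weighting whose degrees do not cluster in this way. This is the idea behind the rank bound.

\begin{lem}\label{lem:rank}
For all $\delta,K,L>0$ there is $T$ with the following property. Suppose that $f(G)<Kn$, that $Y$ is $\delta$-diverse with $|Y|\ge Tn$, and that $V'\sub V$ has $|V\sm V'|\le\delta N/2$. Then the $Y\times V'$ submatrix of the adjacency matrix has rank greater than $Ln$.
\end{lem}

\begin{proof}
Restrict all vectors to $V'$, and suppose that $(\va_x)_{x\in Y}$ spans a space $E$ of dimension at most $Ln$. Let $\Gamma$ be a standard Gaussian vector in $E$ and let $\vg=(N/n)^{1/2}\,\Gamma$, so that $\mb{E}\|\vg\|^2\le LN$. Take $J$ from Lemma \ref{lem:cluster}. We say that $\vg$ \emph{spreads} a set $S\sub Y$ of size $J+1$ if the numbers $\va_x\cdot\tanh\vg$ for $x\in S$ are pairwise more than $Jn$ apart.

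We claim that each $S$ is spread with probability at least some $c=c(\delta,K,L)>0$. Consider
\[ \vg'=\vg+Bn^{-1/2}\sum_{x\in S}t_x\va_x, \]
where $B$ is a large constant and the $t_x$ are independent and uniform in $[-1,1]$. With probability at least $3/4$ we have $\|\vg\|^2\le4LN$, and then at most $\delta N/4$ entries of $\vg$ exceed $4(L/\delta)^{1/2}$ in absolute value. Given such a $\vg$, Lemma \ref{lem:anti} applies with $\lambda N=Bn$. It shows that each pair in $S$ violates the spreading condition for $\vg'$ with probability $O_{\delta,L}(J/B)$. So for large $B$ we can fix the $t_x$ so that $\vg'$ spreads $S$ with probability at least $1/2$.

Passing from $\vg$ to $\vg'$ translates $\Gamma$ by a vector ${\bf w}\in E$ with $\|{\bf w}\|\le B(J+1)$. Applying Cauchy--Schwarz to the ratio of the two Gaussian densities gives
\[ \mb{P}(\Gamma+{\bf w}\in\mc{A})^2\le e^{\|{\bf w}\|^2}\,\mb{P}(\Gamma\in\mc{A}) \]
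for any measurable $\mc{A}$. The claim follows.

We can therefore fix $\vg$ that spreads at least a $c$ fraction of the sets $S$. Apply Lemma \ref{lem:cluster} with $m=1$ to $\vh=\tanh\vg$, extended by zero outside $V'$. Every spread set must contain one of the at most $Jn$ exceptional vertices. Hence $c\le J(J+1)/T$, which is false for large $T$.
\end{proof}

\subsection{Steps}

Let $x_1,\dots,x_k$ be a sequence of vertices with $k=\Theta(n)$, and write $\vd(S)=(d_S(x_i))_{i\in[k]}$. Given a set $B\sub V$, choose $S\sub B$ uniformly at random. Then choose $S'$ uniformly among the subsets of $B$ with $d_{S'}(x_l)=d_S(x_l)$ for all $l\ne i$. We call the random integer $d_{S'}(x_i)-d_S(x_i)$ an \emph{$i$-step} of $B$. Note that $(S,S')$ and $(S',S)$ have the same law. Collisions of this kind underlie the partial colouring method \cite{Beck}, and their role here resembles that of local decodability in the work of Kuperberg, Lovett and Peled \cite{KLP}.

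Fix any set $Q$ of $o(N)$ vertices and let $\ell=\lceil N^{0.15}\rceil$. We make the following random choices, independently of one another except as specified.
\begin{itemize}
\item Choose disjoint blocks $B_0,B_1,\dots,B_{2\ell}\sub V\sm Q$, each of size $\lceil N^{0.8}\rceil$, uniformly at random. Let $R=B_1\cup\dots\cup B_{2\ell}$.
\item For each $i\in[k]$ let $m_i$ be an $i$-step of $B_0$.
\item Let $W_R$ be a uniformly random subset of $R$.
\end{itemize}

The first lemma of this subsection holds in every graph. It allows us to shift almost all degrees by arbitrary bounded multiples of their steps. To prove it we show that each half of $R$ realises a dense subset of a large box. By concentration of measure, the sumset of two such sets comes close in Hamming distance to every target near the centre.

\begin{lem}\label{lem:control}
Fix $\Lambda\in\mb{N}$. Then whp, for every $z\in[\Lambda]^k$ there is $W'\sub R$ such that
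\[ d_{W'}(x_i)=d_{W_R}(x_i)+z_im_i \]
for all but $o(k)$ indices $i$.
\end{lem}

\begin{proof}
Let $R_1=B_1\cup\dots\cup B_\ell$ and $R_2=R\sm R_1$, and put $\vd_j=\vd(W_R\cap R_j)$. Let $\tau_i$ be the total variation distance between $\vd_1$ and $\vd_1+m_i\ve_i$, conditional on the blocks and on $m_i$. We first show that
\begin{equation}\label{eq:tv}
\mb{E}\tau_i\le N^{-0.07}.
\end{equation}
Put $\mu_0=m_i$. For each $j\in[\ell]$ independently, let $\mu_j$ be an $i$-step of $B_j$, arising from a pair $(S_j,S_j')$. As the blocks are random, the sequence $\mu=(\mu_0,\dots,\mu_\ell)$ is exchangeable. Let $\xi_0,\dots,\xi_\ell$ be independent fair bits. Taking $S_j$ when $\xi_j=0$ and $S'_j$ when $\xi_j=1$ produces a uniformly random subset of $R_1$. Its degree vector is $\sum_j\vd(S_j)+Z\ve_i$, where $Z=\sum_{j\ge1}\xi_j\mu_j$. By convexity $\mb{E}\tau_i\le\mb{E}\tau$, where $\tau$ is the total variation distance between $Z$ and $Z+\mu_0$ given $\mu$.

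Given $\mu$, the variable $Z'=Z+\xi_0\mu_0$ takes at most $N+1$ values. As the bits are independent, their mutual informations with $Z'$ satisfy $\sum_{j}I(\xi_j;Z')\le\ln(N+1)$. Pinsker's inequality gives $I(\xi_0;Z')\ge\tau^2/2$. By exchangeability, $\mb{E}\tau^2\le2\ln(N+1)/(\ell+1)$, and \eqref{eq:tv} follows.

Next let $q=\lceil N^{0.01}\rceil$, choose $u^1\in[q]^k$ uniformly, and put $u^2=(q+1){\bf 1}-u^1$. For $j=1,2$ define
\[ P_j=\Big\{w\in[q]^k:\ \vd_j+\sum_i(w_i-u^j_i)m_i\ve_i=\vd(S)\text{ for some }S\sub R_j\Big\}. \]
Condition on the blocks and on all $m_i$. The set $P_1$ contains $u^1$ and is determined by ${\bf y}=\vd_1-\sum_iu_i^1m_i\ve_i$. Using the chain rule and the independence of the coordinates of $u^1$, we obtain
\[ \mb{E}\ln\frac{q^k}{|P_1|}\le I(u^1;{\bf y})\le\sum_iI\big(u^1_i;{\bf y}\mid(u^1_l)_{l\ne i}\big)=\sum_iI(u_i^1;\,\vd_1-u_i^1m_i\ve_i). \]
Let $\nu_a$ be the law of $\vd_1-am_i\ve_i$, and let $\nu$ be the average of $\nu_1,\dots,\nu_q$. The $i$th term above is the average relative entropy of $\nu_a$ with respect to $\nu$. Each of these relative entropies is at most
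\[ \sum\frac{(\nu_a-\nu)^2}{\nu}\le q\sum|\nu_a-\nu|\le2q^2\tau_i. \]
The same argument applies to $P_2$. By \eqref{eq:tv} and Markov's inequality, whp both $P_1$ and $P_2$ have density at least $\exp(-kN^{-0.02})$ in $[q]^k$.

Suppose this holds. Delete from $P_1$ all vectors with more than $kN^{-0.005}$ coordinates in $[\Lambda]$. By Hoeffding's inequality such vectors have density at most $\exp(-kN^{-0.01})$, so at least half of $P_1$ remains. The bounded differences inequality implies that any two subsets of $[q]^k$ of density at least $e^{-\eta k}$ are within Hamming distance $(2\eta)^{1/2}k$. Given $z\in[\Lambda]^k$, we apply this to $P_2$ and to the image of $P_1$ under $w\mapsto(q+1){\bf 1}+z-w \pmod q$. We find $w\in P_1$ and $w'\in P_2$ with
\[ w'_i\equiv q+1+z_i-w_i\pmod q \]
for all but $o(k)$ indices $i$. The congruence is an equality whenever $w_i>\Lambda$. As $u^1_i+u^2_i=q+1$, we can take $W'$ to be the union of the subsets of $R_1$ and $R_2$ witnessing $w$ and $w'$.
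\end{proof}

Lemma \ref{lem:control} is of no use if the steps vanish. This is where the rank bound is needed.

\begin{lem}\label{lem:nonzero}
Fix $\delta,K>0$ and suppose that $f(G)<Kn$ and $k\le Kn$. Choose $x_1,\dots,x_k$ independently of each other and of the blocks, with each $x_i$ uniform in some nearly $\delta$-diverse set. Then $\mb{P}(0<|m_i|\le N^{0.41})=1-o(1)$, uniformly in $i$.
\end{lem}

\begin{proof}
Let $(S,S')$ be the pair defining $m_i$. Both sets are uniform in $B_0$, so the upper bound follows from Chebyshev's inequality. Now condition on $(x_l)_{l\ne i}$, let $X$ be the set from which $x_i$ is chosen, and put
\[ Z=\{x\in X: d_S(x)=d_{S'}(x)\}. \]
As $x_i$ is independent of $Z$, it suffices to show that whp $|Z|<\gamma N$ for each fixed $\gamma>0$.

We first estimate $|Z|$ under the measure $\mb{P}^*$ in which $S,S'$ are \emph{independent} uniform subsets of the random block $B_0$. Apply Lemma \ref{lem:rank} with $L=30K$, and put $r=\lfloor Ln\rfloor$ and $t=\lceil Tn\rceil$. Fix a $\delta$-diverse set $Y$ of size $t$, and let ${\bf c}_v\in\{0,1\}^Y$ be the column of the adjacency matrix indexed by $v$. By Lemma \ref{lem:rank}, any subspace of dimension at most $r$ misses more than $\delta N/2$ of these columns.

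Expose $B_0$ one vertex at a time, greedily forming disjoint sets of $r$ linearly independent columns. Each vertex extends the current set with probability at least $\delta/4$. So with probability $1-\exp(-\Omega(N^{0.8}))$ we complete $w=\lceil N^{0.1}\rceil$ such sets $C_1,\dots,C_w$. In that case we follow Hal\'asz \cite{Hal}. Fourier inversion and H\"older's inequality give
\begin{align*}
\mb{P}^*(Y\sub Z\mid B_0)&=\int_{[0,1]^Y}\prod_{v\in B_0}\cos^2(\pi\theta\cdot{\bf c}_v)\,d\theta\\
&\le\prod_{j=1}^w\Big(\int_{[0,1]^Y}\prod_{v\in C_j}\cos^{2w}(\pi\theta\cdot{\bf c}_v)\,d\theta\Big)^{1/w}
=\Big(4^{-w}\tbinom{2w}{w}\Big)^r\le N^{-r/20}.
\end{align*}
Here we used that, for linearly independent integer vectors ${\bf c}_v$, the variables $\theta\cdot{\bf c}_v$ are independent and uniform modulo $1$. Hence $\mb{P}^*(Y\sub Z)\le2N^{-r/20}$.

As $tN^{0.3}=o(N)$, any $\gamma N$ vertices of $X$ contain at least $(\gamma N/2)^t$ ordered $\delta$-diverse sets of size $t$. Markov's inequality therefore gives
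\[ \mb{P}^*(|Z|\ge\gamma N)\le(2/\gamma)^t\cdot2N^{-r/20}\le N^{-1.4Kn}. \]

Finally we return to the true law of $(S,S')$. Given $B_0$, the vector $(d_S(x_l))_{l\ne i}$ takes at most $N^k$ values. So with probability at least $1-1/N$ it takes a value of probability at least $N^{-k-1}$. On this event the true law has density at most $N^{k+1}$ with respect to $\mb{P}^*$. Thus $\mb{P}(|Z|\ge\gamma N)\le1/N+N^{k+1-1.4Kn}=o(1)$.
\end{proof}

\section{The sharp bound}

Most of this section is devoted to the following statement. In the first subsection we choose weights for which the weighted degrees have density just below one per integer. In the second we turn these into distinct integers. We deduce the theorems in the third.

\begin{prop}\label{prop:parts}
Fix $M\in\mb{N}$, and let $V_1,\dots,V_M$ be disjoint sets of $\Omega(N)$ vertices. Suppose that
\begin{enumerate}[(i)]
\item each $G[V_j]$ is quasirandom of some fixed density $p_j\in(0,1)$ and has a nearly $\Omega(1)$-diverse set;
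\item for some $\vh\in[-1,1]^V$ we have $|(\va_x-\va_y)\cdot\vh|=\Omega(N)$ whenever $x$ and $y$ lie in different sets $V_j$.
\end{enumerate}
Then $f(G)\ge(1-o(1))\sum_j\kappa(p_j)|V_j|^{2/3}$.
\end{prop}

\subsection{An optimal weighting}

As $\kappa<1$, we may assume that $f(G)<Mn$. By (i), there are a fixed $\delta>0$ and sets $X_j\sub V_j$ of size at least $\delta N$ such that each $x\in X_j$ has at most $N^{0.3}$ \emph{twins}. Here a twin of $x$ is a vertex $y\in X_j$ with $|(N_G(x)\triangle N_G(y))\cap V_j|<\delta N$. By (ii) and random sampling, we can fix a set $Q$ of size $\lceil N^{0.95}\rceil$ such that
\begin{equation}\label{eq:Q}
\Big|\sum_{v\in Q}(a_{xv}-a_{yv})h_v\Big|=\Omega(N^{0.95})\quad\text{for all $x,y$ in different sets $V_j$.}
\end{equation}

Fix a small $\eps>0$. Put $k_j=\lfloor(1-4\eps)\kappa(p_j)|V_j|^{2/3}\rfloor$ and $k=\sum_jk_j$, and partition $[k]$ into sets $I_j$ of size $k_j$.

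\medskip\noindent{\bf First stage.}
For each $i\in I_j$ choose $x_i\in X_j$ uniformly and independently. Then choose $R$, $(m_i)$ and $W_R$ as in Section 2.2. Let $U=\{x_1,\dots,x_k\}\sm(R\cup Q)$. Let $I$ be the set of indices $i$ such that $x_i\in U$, no $x_l$ with $l\ne i$ is a twin of $x_i$, and $0<|m_i|\le N^{0.41}$. As $|R\cup Q|=o(N)$ and $kN^{0.3}=o(N)$, Lemma \ref{lem:nonzero} shows that whp $|I|=(1-o(1))k$.

\medskip\noindent{\bf Second stage.}
Choose $s,t_1,\dots,t_k$ independently and uniformly in $[-1,1]$. Write $\sigma_j^2=p_j(1-p_j)$ and $\lambda_j=(k_j\sigma_j^2/3)^{-1/2}$. For $x,v\in V_j$ define
\[ b_{xv}=a_{xv}-p_j,\qquad g_v=\lambda_j\sum_{i\in I_j}t_ib_{x_iv}. \]
Let $\psi(y)=\Phi(y/\eps)$, where $\Phi$ is the standard normal distribution function. Define $\vp\in[0,1]^V$ by
\[ p_v=\begin{cases}\psi(g_v)&\text{if }v\in\bigcup_jV_j\sm(R\cup Q\cup U),\\ (1+sh_v)/2&\text{if }v\in Q,\\ 0&\text{otherwise.}\end{cases} \]

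We record some consequences of quasirandomness. The matrix $(b_{xv})$ on $V_j$ has operator norm $o(N)$, and $b_{xv}^2=\sigma_j^2+(1-2p_j)b_{xv}$. It follows that for any bounded weights $w_v$, and independent uniform $x,y$ in $V_j$ or in $X_j$, whp
\begin{equation}\label{eq:quasi}
\sum_{v\in V_j}w_vb_{xv}b_{yv}=o(N),\qquad\sum_{v\in V_j}w_vb_{xv}^2=\sigma_j^2\sum_{v\in V_j}w_v+o(N).
\end{equation}
Indeed, both error terms have mean square $o(N^2)$, uniformly in the weights.

Take the weights to be the indicator of $X_j$. Then \eqref{eq:quasi} and the central limit theorem show that, for almost all pairs $v,v'\in V_j$, the pair $(g_v,g_{v'})$ is asymptotically standard normal in $\mb{R}^2$. So the empirical distribution of $(g_v)_{v\in V_j}$ converges in probability to the standard normal distribution. This has two consequences. First, for a large constant $A$, the event $\mc{E}$ that each $V_j$ has at most $\delta N/4$ vertices with $|g_v|>A$ holds whp. Second, the average of $\psi'(g_v)$ over $V_j$ tends in probability to its Gaussian mean
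\[ \beta=(2\pi(1+\eps^2))^{-1/2}. \]

For $i,l\in I_j$ let
\[ \Gamma_{il}=\sum_{v\in V_j}\psi'(g_v)\,b_{x_iv}b_{x_lv}. \]
Changing a bounded number of the $t_i$ changes each $g_v$ by $O(k^{-1/2})$, and so changes each $\Gamma_{il}$ by $O(n)$. Call a pair of distinct indices $i,l\in I_j$ \emph{$\eta$-regular} if $|\Gamma_{il}|\le\eta N$ and both $\Gamma_{ii}$ and $\Gamma_{ll}$ are within $\eta N$ of $\sigma_j^2\beta|V_j|$. After setting $t_i=t_l=0$, the vector $\vg$ is independent of $x_i,x_l$, so \eqref{eq:quasi} applies with $w_v=\psi'(g_v)$. We can therefore fix $\eta=o(1)$, with $\eta\ge N^{-0.01}$, such that each pair $i,l$ is whp $\eta/2$-regular after setting $t_i=t_l=0$.

The next lemma says that the weighted degrees are nowhere too dense, even at a scale far below $n$. The reason is that $t_i$ moves the weighted degree of $x_i$ across a window of length slightly more than $k_j$, while barely moving most other vertices relative to each other. Divide $\mb{R}$ into \emph{cells} of length $L_1=\lceil N^{0.45}\rceil$.

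\begin{lem}\label{lem:cells}
Let $y_i=c_i+\va_{x_i}\cdot\vp$, where the real numbers $c_i$ are determined by the first stage.
\begin{enumerate}[(a)]
\item For any $L>0$, the expected number of pairs of distinct $i,l\in I$ with $|y_i-y_l|\le L$, counted only when $\mc{E}$ holds, is $O(kL)$.
\item Whp we can remove $o(k)$ indices from $I$ so that each cell contains $y_i$ for at most $(1-3\eps)L_1$ of the remaining indices.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $i,l$ lie in different sets $I_j$. Then \eqref{eq:Q} and the randomness of $s$ give $\mb{P}(|y_i-y_l|\le L)=O(LN^{-0.95})=o(L/k)$. Now suppose that $i,l\in I\cap I_j$, and condition on everything except $t_i,t_l$. If $\mc{E}$ can still hold then Lemma \ref{lem:anti} applies, as $x_i$ and $x_l$ are not twins. It bounds the conditional probability that $|y_i-y_l|\le L$ by $O(L/\lambda_jN)=O(L/k)$. This proves (a).

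Call a pair \emph{bad} if its indices lie in different sets $I_j$, or if it is not $\eta$-regular. A pair of the second kind is not $\eta/2$-regular after setting $t_i=t_l=0$. That event has probability $o(1)$ and does not depend on $t_i,t_l$. So the argument above shows that the expected number of bad pairs in $I$ sharing a cell, counted only when $\mc{E}$ holds, is $o(kL_1)$.

Now fix $r\in\mb{N}$ and distinct $i_0,\dots,i_r\in I_j$. Condition on everything except $t_{i_1},\dots,t_{i_r}$, and consider the map
\[ F:(t_{i_1},\dots,t_{i_r})\mapsto(y_{i_1}-y_{i_0},\dots,y_{i_r}-y_{i_0}). \]
The $(a,b)$ entry of its derivative is $\lambda_j(\Gamma_{i_ai_b}-\Gamma_{i_0i_b}+O(N^{0.95}))$. Suppose that at some point of $[-1,1]^r$ no pair among $i_0,\dots,i_r$ is bad. Then throughout this cube the derivative is $\theta_j(\mathrm{Id}+o(1))$, where $\theta_j=\lambda_j\sigma_j^2\beta|V_j|$. So $F$ is injective and multiplies volume by $(1+o(1))\theta_j^r$.

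If $y_{i_0},\dots,y_{i_r}$ share a cell, then the coordinates of $F$ together with $0$ have diameter at most $L_1$. The set of such vectors has volume $(r+1)L_1^r$. Hence the probability that the tuple shares a cell and has no bad pair is at most $(r+1+o(1))(L_1/2\theta_j)^r$. By the choice of $k_j$ and the definition of $\kappa$,
\[ \frac{k_j}{2\theta_j}=\frac{k_j^{3/2}}{2\sqrt3\,\sigma_j\beta|V_j|}\le(1-4\eps)^{3/2}(1+\eps^2)^{1/2}\le1-4\eps. \]
So the expected number of ordered $(r+1)$-tuples that share a cell and have no bad pair is at most $(r+2)k((1-4\eps)L_1)^r$.

Consider a cell holding $w>(1-3\eps)L_1$ indices of $I$. It contains either at least $w^2/4r^2$ bad pairs, or at least $w^{r+1}/4$ ordered $(r+1)$-tuples with no bad pair. Therefore the expected total number of indices in such cells, counted only when $\mc{E}$ holds, is at most
\[ o(k)+4(r+2)\Big(\frac{1-4\eps}{1-3\eps}\Big)^rk. \]
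As $r$ is arbitrary this expectation is $o(k)$, and (b) follows.
\end{proof}

\subsection{Removing the collisions}

\begin{proof}[Proof of Proposition \ref{prop:parts}]
We first round $\vp$. The vectors in $[0,1]^V$ that vanish on $R\cup U$ and have the same inner products as $\vp$ with $\va_{x_1},\dots,\va_{x_k}$ form a non-empty polytope. A vertex of this polytope has at most $k$ fractional coordinates. Rounding these at random and applying Hoeffding's inequality, we find $W_1\sub V\sm(R\cup U)$ with
\[ |d_{W_1}(x_i)-\va_{x_i}\cdot\vp|\le N^{0.34}\quad\text{for all }i. \]
We choose $W_1$ without reference to $W_R$. Let $D_i=d_{U\cup W_1\cup W_R}(x_i)$ and $\Lambda=\lceil\eps^{-2}\rceil$, and for $i\in I$ put
\[ A_i=\{D_i+zm_i:z\in[\Lambda]\}. \]
Each $A_i$ has $\Lambda$ elements. We will find distinct representatives for almost all of these sets.

Let $L_2=\lceil N^{0.46}\rceil$, and define functions on $\mb{Z}$ by
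\[ \mu(a)=\frac{|\{i\in I:a\in A_i\}|}{\Lambda},\qquad\nu(a)=\frac{|\{i\in I:a-D_i\in[L_2]\}|}{L_2}. \]
We apply Lemma \ref{lem:cells}(b) with $c_i=d_{U\cup W_R}(x_i)$. Since $|D_i-y_i|\le N^{0.34}$ and $L_1=o(L_2)$, whp
\begin{equation}\label{eq:nu}
\sum_a(\nu(a)-1+2\eps)_+=o(k).
\end{equation}

To compare $\mu$ with $\nu$, we condition on everything except $W_R$. Whp the outcome on which we condition has two properties.
\begin{itemize}
\item For all distinct $i,l\in I$, the neighbourhoods of $x_i$ and $x_l$ differ in $\Omega(N^{0.95})$ vertices of $R$. This holds because they differ in $\Omega(N)$ vertices of $G$ and $R$ is random.
\item There are at most $kN^{0.485}$ \emph{near} pairs $i,l\in I$, meaning pairs for which the conditional mean of $D_i-D_l$ has absolute value at most $N^{0.48}$. This follows from Lemma \ref{lem:cells}(a) with $c_i=d_U(x_i)+d_R(x_i)/2$.
\end{itemize}
We have $\mu(a)-\nu(a)=\sum_{i\in I}\phi_i(a-D_i)$, where $\phi_i$ is the difference between the uniform distributions on $m_i[\Lambda]$ and on $[L_2]$. Thus $\phi_i$ has sum zero, is supported in $[-L_2,L_2]$, and satisfies $\|\phi_i\|_1\le2$ and $\|\phi_i\|_2^2\le1/\Lambda+1/L_2$. The contribution of a pair $i\ne l$ to $\mb{E}\|\mu-\nu\|_2^2$ is
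\[ \sum_{a,a'}\phi_i(a)\phi_l(a')\,\mb{P}(D_i-D_l=a'-a). \]
If the pair is not near, this is at most $\exp(-N^{\Omega(1)})$ in absolute value, by Hoeffding's inequality. In all cases $D_i-D_l$ is a translate of a binomial variable $\mathrm{Bin}(w,1/2)$ with $w=\Omega(N^{0.95})$, whose consecutive point probabilities differ by $O(1/w)$. As $\phi_i$ has sum zero, each near pair contributes $O(L_2/w)=O(N^{-0.49})$. Hence
\[ \mb{E}\|\mu-\nu\|_2^2\le k/\Lambda+o(k). \]

By Markov's inequality we can now fix an outcome with $\|\mu-\nu\|_2^2\le3k/\Lambda$ and $|I|=(1-o(1))k$, for which \eqref{eq:nu} and the conclusion of Lemma \ref{lem:control} both hold. Using the inequality $(y-2\eps)_+\le y^2/8\eps$, we get
\[ \sum_a(\mu(a)-1)_+\le\frac{\|\mu-\nu\|_2^2}{8\eps}+\sum_a(\nu(a)-1+2\eps)_+\le\eps k. \]
Join each $i\in I$ to each $a\in A_i$ by an edge of weight $1/(\Lambda\max\{1,\mu(a)\})$. This is a fractional matching in a bipartite graph, of total weight $\sum_a\min\{1,\mu(a)\}\ge|I|-\eps k$. So there is a matching of at least this size. In other words, there is $z\in[\Lambda]^k$ such that $(D_i+z_im_i)_{i\in I}$ takes at least $|I|-\eps k$ values.

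Let $W'$ be the set given by Lemma \ref{lem:control} for this $z$. In $G[U\cup W_1\cup W']$, the vertex $x_i$ has degree $D_i+z_im_i$ for all but $o(k)$ indices $i\in I$. Thus $f(G)\ge(1-2\eps)k$. As $\eps$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:structure} and \ref{thm:quasi}}

Theorem \ref{thm:quasi} is the case $M=1$ of Proposition \ref{prop:parts}.

For Theorem \ref{thm:structure} we use the compactness theorem for graph limits (see \cite[Chapter 11]{Lov}). After passing to a subsequence, we can identify the vertices of $G$ with $N$ equal subintervals of $[0,1]$ so that the adjacency function converges in cut norm to a symmetric measurable function $\omega:[0,1]^2\to[0,1]$.

Enumerate the rational subintervals of $[0,1]$ as $S_1,S_2,\dots$. Let $H=\sum_i2^{-i}\zeta_i1_{S_i}$, where the $\zeta_i$ are independent and uniform in $[-1,1]$, and put
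\[ D(x)=\int_0^1\omega(x,y)H(y)\,dy. \]
If $\omega(x,\cdot)\ne\omega(x',\cdot)$ in $L^1$, then almost surely $D(x)\ne D(x')$. By Fubini's theorem we can fix $H$ so that this implication holds for almost all pairs $x,x'$. Let $h_v$ be the average of $H$ on the interval $v$. By convergence in cut norm, the step functions $D_N(x)=\va_x\cdot\vh/N$ converge to $D$ in $L^1$. Let $c_1,c_2,\dots$ be the atoms of the distribution of $D$, let $A_j=D^{-1}(c_j)$, and let $A_0$ be the rest of $[0,1]$.

We claim that $A_0$ has measure zero. Otherwise, choose a vertex set $V_0$ whose symmetric difference with $A_0$ has measure $o(1)$. Then $G[V_0]$ is $2C$-Ramsey, so by Lemma \ref{lem:KS} there is $X\sub V_0$ that is nearly $\Omega(1)$-diverse in $G$. By Lemma \ref{lem:cluster}, boundedly many intervals of length $o(1)$ contain $D_N(x)$ for all but $O(N^{0.3}n)=o(N)$ vertices $x\in X$. This is impossible, as $D_N\to D$ and $D$ has no atoms on $A_0$. So the measures $\alpha_j$ of the sets $A_j$ with $j\ge1$ have sum $1$.

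By the choice of $H$, almost all $x\in A_j$ have the same function $\omega(x,\cdot)$. By symmetry, $\omega$ equals a constant $p_j$ almost everywhere on $A_j\times A_j$. Take $\eta\to0$ slowly, and let
\[ V_j=\{x:|D_N(x)-c_j|\le\eta\} \]
for $j$ up to a bound that grows slowly enough for these sets to be disjoint. Let $V_j$ be empty for larger $j$. For each fixed $j$, the symmetric difference of $V_j$ and $A_j$ has measure $o(1)$. Hence $G[V_j]$ is quasirandom of density $p_j$, by \cite{CGW}. As $G[V_j]$ is $2C$-Ramsey, we have $0<p_j<1$ by \cite{ES}, and Lemma \ref{lem:KS} provides a nearly diverse set. So Proposition \ref{prop:parts} applies to any fixed finite collection of the sets $V_j$. This proves the inequality in Theorem \ref{thm:structure}.

If $G$ is $p$-balanced then every $p_j$ lies in $[p,1-p]$, and so
\[ \sum_j\kappa(p_j)\alpha_j^{2/3}\ge\kappa(p)\sum_j\alpha_j^{2/3}\ge\kappa(p). \]
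Equality holds only if there is a single part and its density is $p$ or $1-p$. Applying this to a supposed sequence of counterexamples gives the lower bound in Theorem \ref{thm:main} and the last assertion of Theorem \ref{thm:structure}.

It remains to prove the upper bound for $G=G_{N,p}$, which we do by refining the argument of Bukh and Sudakov \cite{BS}. Fix $\eps>0$, let $k=\lceil(\kappa(p)+\eps)n\rceil$, and put $t_i=i-(k+1)/2$. Then $\sum_it_i=0$ and $\|t\|^2=(1+o(1))k^3/12$. Suppose that $d_W(x_1)<\dots<d_W(x_k)$ for some vertices $x_i$ and some set $W$. Then $d_W(x_i)-i$ is non-decreasing in $i$, so
\[ \|t\|^2\le\sum_it_id_W(x_i)\le F:=\sum_{v\in V}\Big(\sum_it_ia_{x_iv}\Big)_+. \]
For fixed $x_1,\dots,x_k$, the central limit theorem gives
\[ \mb{E}F=(1+o(1))N\|t\|\,(p(1-p)/2\pi)^{1/2}. \]
The squares of the maximum effects of single edges on $F$ sum to $O(N\|t\|^2)$. By the bounded differences inequality,
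\[ \mb{P}(F>\mb{E}F+N^{0.9}\|t\|)\le\exp(-\Omega(N^{0.8}))=o(N^{-k}). \]
So whp the existence of such $x_1,\dots,x_k$ would force $k^3/12\le(1+o(1))p(1-p)N^2/2\pi$, contrary to the choice of $k$. \hfill\qed

\section{Concluding remarks}

Fix $C>2$, and let $F_C(N)$ be the minimum of $f(G)$ over all $N$-vertex $C$-Ramsey graphs. Let $p_C$ be the supremum of those $p$ for which all $C$-Ramsey graphs are $p$-balanced. Since $G_{N,p}$ is whp $C$-Ramsey for $1-2^{-2/C}<p\le1/2$, Theorem \ref{thm:main} gives
\[ \kappa(p_C)-o(1)\le F_C(N)/N^{2/3}\le\kappa(1-2^{-2/C})+o(1). \]
Our bound is sharp in terms of density, but we do not determine $F_C(N)$ in terms of $C$ alone. The gap above concerns how sparse a $C$-Ramsey graph can be, which is a question about Ramsey numbers.

It would also be interesting to know whether every Ramsey graph has an induced subgraph whose degrees include $\Omega(N^{2/3})$ consecutive integers. This would be an analogue for degrees of the Erd\H{o}s--McKay conjecture, which was proved in \cite{KSSS}. Lemma \ref{lem:control} does not settle it, because it allows a few exceptional vertices.

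\begin{thebibliography}{99}

\bibitem{Beck} J. Beck, Roth's estimate of the discrepancy of integer sequences is nearly sharp, \emph{Combinatorica} 1 (1981), 319--325.

\bibitem{BS} B. Bukh and B. Sudakov, Induced subgraphs of Ramsey graphs with many distinct degrees, \emph{J. Combin. Theory Ser. B} 97 (2007), 612--619.

\bibitem{CGW} F. R. K. Chung, R. L. Graham and R. M. Wilson, Quasi-random graphs, \emph{Combinatorica} 9 (1989), 345--362.

\bibitem{CMSS} D. Conlon, R. Morris, W. Samotij and D. Saxton, The number of distinct degrees in an induced subgraph of a random graph, unpublished (see \cite{JKLY}).

\bibitem{E} P. Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{EFS} P. Erd\H{o}s, Some of my favourite problems in various branches of combinatorics, \emph{Matematiche (Catania)} 47 (1992), 231--240.

\bibitem{ES} P. Erd\H{o}s and E. Szemer\'edi, On a Ramsey type theorem, \emph{Period. Math. Hungar.} 2 (1972), 295--299.

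\bibitem{Hal} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, \emph{Period. Math. Hungar.} 8 (1977), 197--211.

\bibitem{JKLY} M. Jenssen, P. Keevash, E. Long and L. Yepremyan, Distinct degrees in induced subgraphs, \emph{Proc. Amer. Math. Soc.} 148 (2020), 3835--3846; arXiv:1910.01361.

\bibitem{KLP} G. Kuperberg, S. Lovett and R. Peled, Probabilistic existence of regular combinatorial structures, \emph{Geom. Funct. Anal.} 27 (2017), 919--972.

\bibitem{KSSS} M. Kwan, A. Sah, L. Sauermann and M. Sawhney, Anticoncentration in Ramsey graphs and a proof of the Erd\H{o}s--McKay conjecture, \emph{Forum Math. Pi} 11 (2023), e21.

\bibitem{KS} M. Kwan and B. Sudakov, Proof of a conjecture on induced subgraphs of Ramsey graphs, \emph{Trans. Amer. Math. Soc.} 372 (2019), 5571--5594.

\bibitem{KS2} M. Kwan and B. Sudakov, Ramsey graphs induce subgraphs of quadratically many sizes, \emph{Int. Math. Res. Not.} (2020), 1621--1638.

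\bibitem{LP} E. Long and L. Ploscaru, Distinct degrees and homogeneous sets, \emph{J. Combin. Theory Ser. B} 159 (2023), 61--100.

\bibitem{LP2} E. Long and L. Ploscaru, Distinct degrees and homogeneous sets II, arXiv:2409.14134.

\bibitem{Lov} L. Lov\'asz, \emph{Large Networks and Graph Limits}, Amer. Math. Soc., 2012.

\bibitem{NT} B. Narayanan and I. Tomon, Induced subgraphs with many distinct degrees, \emph{Combin. Probab. Comput.} 27 (2018), 110--123.

\bibitem{PR} H. J. Pr\"omel and V. R\"odl, Non-Ramsey graphs are $c\log n$-universal, \emph{J. Combin. Theory Ser. A} 88 (1999), 379--384.

\bibitem{Sh} S. Shelah, Erd\H{o}s and R\'enyi conjecture, \emph{J. Combin. Theory Ser. A} 82 (1998), 179--185.

\end{thebibliography}

\end{document}
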